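\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section} \numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of Bulk Universality for Hermitian Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Pastur--Shcherbina theorem on bulk
universality for hermitian matrix models whose potential has a locally
Lipschitz derivative and, near the point in question, a bounded third
derivative (see Theorem \ref{t:main}). The two orthonormal functions in the
Christoffel--Darboux formula solve a classical linear $2\times2$ differential
system. Weak convergence of the mean eigenvalue density determines the limit
of the determinant of the system, and the density itself is a slowly varying
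quadratic form of the solution. The sine kernel then appears when the
coefficients are frozen. The facts on the global regime that we need are also
proved.
\end{abstract}

\section{Introduction}

We consider hermitian matrix models, that is, the probability laws
\begin{equation}
P_n(dM)=Z_n^{-1}\exp\{-n\,\mathrm{Tr}\,V(M)\}\,dM  \label{MM}
\end{equation}
on $n\times n$ hermitian matrices, where $dM$ is the Lebesgue measure and
$Z_n$ normalizes the law. Throughout the paper the potential
$V:\mathbb{R}\to\mathbb{R}_+$ obeys
\begin{equation}
V(\lambda)\ge 2(1+\epsilon)\log(1+|\lambda|)  \label{growth}
\end{equation}
with some $\epsilon>0$, and for every $L>0$
\begin{equation}
|V'(\lambda)-V'(\mu)|\le C(L)|\lambda-\mu|,\qquad |\lambda|,|\mu|\le L.
\label{Lip}
\end{equation}

In the global regime the mean eigenvalue density $\rho_n$ converges weakly to
a density $\rho$ that depends on $V$. Bulk universality says that, on the
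scale of the spacing and near a point where $\rho>0$, the limiting statistics
are those of the sine kernel for every $V$. The first rigorous results for
general potentials are in \cite{PS97} and, for real analytic $V$, in
\cite{DKMVZ}. Pastur and Shcherbina \cite[Theorem 3.1]{PS08} proved
universality assuming, besides (\ref{growth})--(\ref{Lip}), only that $V'''$
is bounded near the point. They establish rates of convergence in the global
regime and a series of bounds on the rescaled reproducing kernel, and then
solve a nonlinear integro-differential equation for its limit.

Levin and Lubinsky \cite{LL} require less smoothness, and theirs is the
simplest other route to this theorem that we know. It starts from Totik's
asymptotics of Christoffel functions with varying weights \cite{To}, which
give the locally uniform convergence of $\rho_n$, and identifies the limiting
kernel by the theory of entire functions of exponential type. The
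$\overline\partial$ steepest descent method \cite{MM} also treats non-analytic
potentials, under global conditions on $\rho$. Among later approaches, that of
\cite{ELS} is formulated for a fixed orthogonality measure, and that of
\cite{BH} rests on a uniqueness theorem for the whole hierarchy of loop
equations.

In this paper we deduce the theorem of \cite{PS08} from a linear differential
equation. The vector $\Psi$ formed by the two suitably normalized functions
in the Christoffel--Darboux formula satisfies $\Psi'=nA_n\Psi$, where $A_n$
is a traceless $2\times2$ matrix, Lipschitz near our point uniformly in $n$.
There are two exact identities:
\begin{equation}
\det A_n(\lambda)=\int\frac{V'(\lambda)-V'(\mu)}{\lambda-\mu}\rho_n(\mu)d\mu
-\frac{V'(\lambda)^2}{4},\qquad \rho_n'=\det(A_n'\Psi,\Psi).  \label{two}
\end{equation}
By the first, weak convergence of $\rho_n$ suffices to show that
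$\det A_n\to\pi^2\rho^2$. Thus $\Psi$ oscillates with frequency close to
$n\pi\rho$. The second contains no factor $n$, and it turns weak convergence
of $\rho_n$ into uniform convergence. One application of the variation of
constants formula then gives the sine kernel. We need no rate in the global
regime, no prior asymptotics of polynomials, recurrence coefficients or
Christoffel functions, and no theorem characterizing the sine kernel. Since
$A_n$ itself is not required to converge, the shape of the support of $\rho$
plays no role.

The algebraic ingredients are known. The differential system goes back to
Shohat and, in the form used here, to \cite{Ba,BC,CI}. The first identity in
(\ref{two}) is the formula for the spectral curve found in \cite{BEH} for
polynomial $V$, or equivalently the sum rule for ladder operators
\cite{CIts}. Controlling an oscillating solution by a quadratic form is a
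classical device of Sonin (see \cite[Section 7.31]{Sz}). The work closest in
spirit is that of Kanzieper and Freilikher \cite{KF}, who obtain local kernels
from the differential equation, taking the large $n$ behaviour of the
recurrence coefficients as input. Our contribution is the observation that the
identities (\ref{two}) together make such input unnecessary and give a
complete proof under the hypotheses of \cite{PS08}.

Section 2 deals with the global regime and Section 3 with universality. Apart
from elementary analysis, we quote only the determinant and
Christoffel--Darboux formulas and the basic theorem on the equilibrium measure
(Proposition \ref{p:eq}). No result of \cite{PS08} is used.

\section{Global regime}

\subsection{Generalities}

Integrals with no indicated domain are over $\mathbb{R}$ in each variable. We
write $C,c$ for positive constants independent of $n$ and of the spectral
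variables, and we always take $n$ sufficiently large.

The eigenvalues of (\ref{MM}) have the joint density \cite{Me}
\begin{equation}
p_n(\lambda_1,\dots,\lambda_n)=Q_n^{-1}\prod_{j<k}(\lambda_j-\lambda_k)^2
\prod_{j=1}^ne^{-nV(\lambda_j)}.  \label{pn}
\end{equation}
Let $p_l^{(n)}$ be its $l$-th marginal and $\rho_n=p_1^{(n)}$. Let
$P_0,\dots,P_n$ be the orthonormal polynomials, with positive leading
coefficients, for the weight $e^{-nV}$. They exist by (\ref{growth}), and we
do not display their dependence on $n$. Put
\begin{equation*}
\psi_k=P_ke^{-nV/2},\qquad
K_n(\lambda,\mu)=\sum_{k=0}^{n-1}\psi_k(\lambda)\psi_k(\mu).
\end{equation*}
The determinant formulas \cite{Me} read
\begin{equation}
p_l^{(n)}(\lambda_1,\dots,\lambda_l)=\frac{(n-l)!}{n!}
\det\{K_n(\lambda_j,\lambda_k)\}_{j,k=1}^l.  \label{det}
\end{equation}
In particular, $\rho_n(\lambda)=n^{-1}K_n(\lambda,\lambda)>0$.

The limit of $\rho_n$ is described by the energy of a probability measure $m$
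on $\mathbb{R}$,
\begin{equation*}
\mathcal{E}[m]=\int h(\lambda,\mu)m(d\lambda)m(d\mu),\qquad
h(\lambda,\mu)=\frac{V(\lambda)+V(\mu)}{2}-\log|\lambda-\mu|.
\end{equation*}
Since $|\lambda-\mu|\le(1+|\lambda|)(1+|\mu|)$, condition (\ref{growth}) gives
\begin{equation}
h(\lambda,\mu)\ge c\,(V(\lambda)+V(\mu))\ge0.  \label{h}
\end{equation}

\begin{proposition}[{\cite[Theorem I.1.3]{ST}}]
\label{p:eq} For a continuous $V$ satisfying (\ref{growth}), the functional
$\mathcal{E}$ has a unique minimizer $N$ among probability measures. The
support of $N$ is compact and $\mathcal{E}[N]<\infty$.
\end{proposition}

\subsection{Basic result and its proof}

Having finite energy, $N$ has no atoms, so we may define
\begin{equation}
R(\lambda,\mu)=\frac{V'(\lambda)-V'(\mu)}{\lambda-\mu},\qquad
D(\lambda)=\int R(\lambda,\mu)N(d\mu)-\frac{V'(\lambda)^2}{4}.  \label{RD}
\end{equation}
By (\ref{Lip}) and dominated convergence, $D$ is continuous.

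\begin{theorem}
\label{t:glob} Let $V$ satisfy (\ref{growth}) and (\ref{Lip}). Then:

(i) $N$ has the continuous density $\rho=\pi^{-1}(\max\{D,0\})^{1/2}$;

(ii) the measures $\rho_n(\lambda)d\lambda$ converge weakly to $N$.
\end{theorem}

\noindent Both assertions are known: see \cite{DKM,PS08} for (i) and
\cite{BPS,Jo} for (ii). The arguments below are standard, and the use of the
Jensen inequality follows \cite{Jo}.

\medskip

\textbf{Proof.} (i) Let $\varphi$ be real and smooth. For small $t$, replacing
$N$ by its image under $\lambda\mapsto\lambda+t\varphi(\lambda)$ changes the
energy by
\begin{equation*}
\int\big(V(\lambda+t\varphi(\lambda))-V(\lambda)\big)N(d\lambda)
-\int\log\Big(1+t\,\frac{\varphi(\lambda)-\varphi(\mu)}{\lambda-\mu}\Big)
N(d\lambda)N(d\mu).
\end{equation*}
The derivative at $t=0$ must vanish. This condition is linear in $\varphi$,
so it holds for $\varphi(\mu)=(\mu-z)^{-1}$, $\Im z>0$, where it becomes
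\begin{equation*}
f^2(z)+\int\frac{V'(\mu)N(d\mu)}{\mu-z}=0,\qquad
f(z):=\int\frac{N(d\mu)}{\mu-z}.
\end{equation*}
With $z=\lambda+i\eta$ and $w=f(z)+V'(\lambda)/2$ this means that
\begin{equation*}
w^2=\frac{V'(\lambda)^2}{4}-\int\frac{V'(\mu)-V'(\lambda)}{\mu-z}N(d\mu).
\end{equation*}
The last integrand is dominated by $|R(\lambda,\mu)|$. Hence $w^2$ is bounded
uniformly in $\eta>0$ for bounded $\lambda$, and $w^2\to-D(\lambda)$ as
$\eta\downarrow0$. Since $\Im f=\Im w>0$ and $2(\Im w)^2=|w^2|-\Re(w^2)$, we
get $\Im f(\lambda+i\eta)\to(\max\{D(\lambda),0\})^{1/2}$, boundedly on compact
sets. The Stieltjes inversion formula gives (i).

(ii) Write (\ref{pn}) as $Q_n^{-1}e^{-H}\prod_je^{-V(\lambda_j)}$ with
$H=\sum_{j\ne k}h(\lambda_j,\lambda_k)$. The Jensen inequality, applied first
to $p_n$ and then to the density $\prod_j\rho(\lambda_j)$, gives
\begin{align*}
\mathbf{E}\{H\}&\le\log\mathbf{E}\{e^H\}=-\log Q_n+n\log\int e^{-V}d\lambda,\\
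-\log Q_n&\le n(n-1)\mathcal{E}[N]+n\int(V+\log\rho)\rho\,d\lambda.
\end{align*}
The last integral is finite because $\rho$ is bounded and compactly
supported. Therefore
\begin{equation}
\int h\,p_2^{(n)}d\lambda d\mu\le\mathcal{E}[N]+C/n.  \label{hp}
\end{equation}
In view of (\ref{h}), $\int V\rho_nd\lambda\le C$, so the measures
$\rho_nd\lambda$ form a tight family. Let $m$ be one of its weak limit points.
By (\ref{det}),
$\rho_n(\lambda)\rho_n(\mu)\le p_2^{(n)}(\lambda,\mu)+n^{-2}K_n^2(\lambda,\mu)$,
and $\int K_n^2d\lambda d\mu=n$. Thus (\ref{hp}) implies, for every $T>0$,
\begin{equation*}
\int\min\{h,T\}\rho_n(\lambda)\rho_n(\mu)d\lambda d\mu
\le\mathcal{E}[N]+(C+T)/n.
\end{equation*}
The function $\min\{h,T\}$ is bounded and continuous. Letting $n\to\infty$
along the subsequence and then $T\to\infty$, we find
$\mathcal{E}[m]\le\mathcal{E}[N]$. Hence $m=N$. \qed

\section{Bulk universality of local statistics}

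\subsection{Generalities}

Let
\begin{equation*}
S(x)=\frac{\sin\pi x}{\pi x},
\end{equation*}
and let $S_s$ be the operator in $L^2[0,s]$ with kernel $S(x-y)$. Denote by
$E_n(\Delta)$ the hole probability, that is, the probability that $\Delta$
contains no eigenvalue. The following is Theorem 3.1 of \cite{PS08}.

\begin{theorem}
\label{t:main} Let $V$ satisfy (\ref{growth}) and (\ref{Lip}), and let $[a,b]$
be an interval such that
\begin{equation}
\sup_{\lambda\in[a,b]}|V'''(\lambda)|<\infty,\qquad
\inf_{\lambda\in[a,b]}\rho(\lambda)>0.  \label{loc}
\end{equation}
Then for every $d>0$ the following limits hold uniformly in
$\lambda_0\in[a+d,b-d]$:

(i) for every $l$, uniformly in $(x_1,\dots,x_l)$ in compact subsets of
$\mathbb{R}^l$,
\begin{equation*}
\lim_{n\to\infty}\rho_n(\lambda_0)^{-l}\,p_l^{(n)}\Big(\lambda_0+
\frac{x_1}{n\rho_n(\lambda_0)},\dots,\lambda_0+\frac{x_l}{n\rho_n(\lambda_0)}
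\Big)=\det\{S(x_j-x_k)\}_{j,k=1}^l;
\end{equation*}

(ii) uniformly in $s$ in compact subsets of $[0,\infty)$,
\begin{equation*}
\lim_{n\to\infty}E_n\Big(\Big[\lambda_0,\lambda_0+
\frac{s}{n\rho_n(\lambda_0)}\Big]\Big)=\det(1-S_s).
\end{equation*}
\end{theorem}

It is convenient to write the Christoffel--Darboux formula \cite{Sz} in vector
form. For $u,v\in\mathbb{R}^2$ put $u\wedge v=\det(u,v)=u_1v_2-u_2v_1$, and set
\begin{equation*}
J_n=\int\lambda\,\psi_n\psi_{n-1}\,d\lambda>0,\qquad
\Psi=\begin{pmatrix}\Psi_1\\ \Psi_2\end{pmatrix}
=J_n^{1/2}\begin{pmatrix}\psi_n\\ \psi_{n-1}\end{pmatrix}.
\end{equation*}
The formula and its diagonal case are then
\begin{equation}
K_n(\lambda,\mu)=\frac{\Psi(\lambda)\wedge\Psi(\mu)}{\lambda-\mu},\qquad
\rho_n=\frac1n\,\Psi'\wedge\Psi.  \label{CD}
\end{equation}

\subsection{Proof of basic results}

Both parts of Theorem \ref{t:main} follow from the convergence of the kernel.

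\begin{theorem}
\label{t:ker} Under the hypotheses of Theorem \ref{t:main},
\begin{equation}
\lim_{n\to\infty}\frac1nK_n\Big(\lambda_0+\frac xn,\lambda_0+\frac yn\Big)
=\rho(\lambda_0)\,S\big(\rho(\lambda_0)(x-y)\big)  \label{ker}
\end{equation}
uniformly in $\lambda_0\in[a+d,b-d]$ and in $x,y$ in compact sets. In
particular, $\rho_n\to\rho$ uniformly on $[a+d,b-d]$.
\end{theorem}

\textbf{Proof.} We use two lemmas, proved in Section 3.3. The first is needed
only because we have assumed nothing about $V'$ at infinity.

\begin{lemma}
\label{l:cut} Let $V$ satisfy (\ref{growth}) and (\ref{Lip}). For every
sufficiently large $L$ there is a potential $\widetilde V$ with the same two
properties, equal to $V$ for $|\lambda|\le L$ and to $2(1+\epsilon)|\lambda|$
for $|\lambda|\ge L+1$, such that $\widetilde J_n\le L+1$ and
\begin{equation}
|K_n(\lambda,\mu)-\widetilde K_n(\lambda,\mu)|\le2e^{-n}
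\big(\widetilde K_n(\lambda,\lambda)\widetilde K_n(\mu,\mu)\big)^{1/2},
\qquad|\lambda|,|\mu|\le L.  \label{cut}
\end{equation}
Here the tilde marks the objects constructed from $\widetilde V$.
\end{lemma}

Take $L$ so large that also $[a,b]\subset(-L,L)$. By (\ref{cut}),
$\int_{-L}^L|\rho_n-\widetilde\rho_n|d\lambda\le2e^{-n}$, so
$\widetilde\rho=\rho$ on $(-L,L)$ by Theorem \ref{t:glob}. Thus $\widetilde V$
satisfies (\ref{loc}), and (\ref{cut}) shows that (\ref{ker}) for
$\widetilde V$ implies (\ref{ker}) for $V$. From now on we replace $V$ by
$\widetilde V$. Then $V'$ is bounded and Lipschitz on the whole line, and
\begin{equation}
|R(\lambda,\mu)|\le C,\qquad\int|\Psi|^2d\mu=2J_n\le C.  \label{bounds}
\end{equation}

\begin{lemma}
\label{l:ode} For the potential so modified, set
\begin{equation*}
r_{jk}(\lambda)=\int R(\lambda,\mu)\Psi_j(\mu)\Psi_k(\mu)d\mu,\qquad
q=r_{12}+\frac{V'}{2},\qquad
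A_n=\begin{pmatrix}-q&r_{11}\\-r_{22}&q\end{pmatrix}.
\end{equation*}
Then
\begin{align}
\Psi'(\lambda)&=nA_n(\lambda)\Psi(\lambda),  \label{ode}\\
\det A_n(\lambda)&=\int R(\lambda,\mu)\rho_n(\mu)d\mu-\frac{V'(\lambda)^2}{4}.
\label{detA}
\end{align}
\end{lemma}

We study (\ref{ode}) on the interval $I=[a+d/2,b-d/2]$ in three steps.

\smallskip

\emph{Step 1: the frequency.} The function $R(\cdot,\mu)$ is Lipschitz on $I$
uniformly in $\mu\in\mathbb{R}$. For $\mu\in[a,b]$ this follows from
(\ref{loc}) and $R(\lambda,\mu)=\int_0^1V''(\mu+t(\lambda-\mu))dt$. For the
other $\mu$ we have $|\lambda-\mu|\ge d/2$ and
$\partial_\lambda R=(V''(\lambda)-R)/(\lambda-\mu)$. Together with
(\ref{bounds}) this gives
\begin{equation}
\|A_n(\lambda)\|\le C,\qquad
\|A_n(\lambda)-A_n(\mu)\|\le C|\lambda-\mu|,\qquad\lambda,\mu\in I.
\label{ALip}
\end{equation}
For $\lambda\in I$ the function $R(\lambda,\cdot)$ is bounded and continuous.
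So (\ref{detA}) and Theorem \ref{t:glob} yield
$\det A_n(\lambda)\to D(\lambda)=\pi^2\rho^2(\lambda)$, and by (\ref{ALip})
the convergence is uniform on $I$. Hence $\det A_n\ge c$ on $I$ for large $n$,
and
\begin{equation}
\omega_n:=(\det A_n)^{1/2}\to\pi\rho\quad\text{uniformly on }I.  \label{omega}
\end{equation}
Since $A_n$ is traceless, we also have $A_n^2=-\omega_n^2$.

\smallskip

\emph{Step 2: the amplitude.} By (\ref{CD}) and (\ref{ode}),
\begin{equation}
\rho_n=A_n\Psi\wedge\Psi=r_{22}\Psi_1^2-2q\Psi_1\Psi_2+r_{11}\Psi_2^2.
\label{form}
\end{equation}
On $I$ this quadratic form has bounded coefficients and determinant
$\omega_n^2\ge c$. Its two eigenvalues thus have the same sign and are bounded
away from zero, so that
\begin{equation}
|\Psi|^2\le C\rho_n\quad\text{on }I.  \label{Psi}
\end{equation}
Now differentiate (\ref{form}). Almost everywhere on $I$,
\begin{equation*}
\rho_n'=A_n'\Psi\wedge\Psi+nA_n^2\Psi\wedge\Psi+nA_n\Psi\wedge A_n\Psi
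=A_n'\Psi\wedge\Psi,
\end{equation*}
because $A_n^2$ is a scalar matrix and $u\wedge u=0$. By (\ref{ALip}) and
(\ref{Psi}) we get $|(\log\rho_n)'|\le C$. Since $\int_I\rho_nd\lambda\le1$,
it follows that $\max_I\rho_n\le C\min_I\rho_n\le C/|I|$. Consequently
\begin{equation}
\rho_n+|\rho_n'|+|\Psi|\le C\quad\text{on }I.  \label{all}
\end{equation}
The functions $\rho_n$ are therefore bounded and equicontinuous on $I$, and
Theorem \ref{t:glob}~(ii) implies
\begin{equation}
\rho_n\to\rho\quad\text{uniformly on }I.  \label{unif}
\end{equation}

\smallskip

\emph{Step 3: freezing the coefficients.} Fix $\mu\in I$ and write
$A=A_n(\mu)$, $\omega=\omega_n(\mu)$. As $A^2=-\omega^2$,
\begin{equation*}
e^{tA}=\cos\omega t+\frac{\sin\omega t}{\omega}\,A,\qquad
\|e^{tA}\|\le C,\qquad t\in\mathbb{R}.
\end{equation*}
Variation of constants in (\ref{ode}) gives, for $\lambda\in I$,
\begin{equation*}
\Psi(\lambda)=e^{n(\lambda-\mu)A}\Psi(\mu)
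+n\int_\mu^\lambda e^{n(\lambda-\nu)A}\big(A_n(\nu)-A\big)\Psi(\nu)d\nu.
\end{equation*}
The last term is $O(n|\lambda-\mu|^2)$ by (\ref{ALip}) and (\ref{all}). Take
the $\wedge$-product with $\Psi(\mu)$ and divide by $n(\lambda-\mu)$. The
cosine drops out, and (\ref{CD}) and (\ref{form}) leave
\begin{equation}
\frac1nK_n(\lambda,\mu)=\rho_n(\mu)\,
\frac{\sin\big(n\omega_n(\mu)(\lambda-\mu)\big)}{n\omega_n(\mu)(\lambda-\mu)}
+O(|\lambda-\mu|),  \label{sine}
\end{equation}
uniformly in $\lambda,\mu\in I$ and large $n$. Substituting
$\lambda=\lambda_0+x/n$, $\mu=\lambda_0+y/n$ and using (\ref{omega}),
(\ref{unif}) and the continuity of $\rho$, we obtain (\ref{ker}). \qed

\medskip

\textbf{Proof of Theorem \ref{t:main}.} By Theorem \ref{t:ker} and
(\ref{loc}),
\begin{equation*}
\mathcal{K}_n(x,y):=\frac{1}{n\rho_n(\lambda_0)}K_n\Big(\lambda_0+
\frac{x}{n\rho_n(\lambda_0)},\lambda_0+\frac{y}{n\rho_n(\lambda_0)}\Big)
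\to S(x-y)
\end{equation*}
uniformly in $\lambda_0\in[a+d,b-d]$ and in $x,y$ in compact sets. Assertion
(i) follows from (\ref{det}), since $n^l(n-l)!/n!\to1$. By inclusion--exclusion
and (\ref{det}), the hole probability in (ii) equals
\begin{equation*}
1+\sum_{l=1}^n\frac{(-1)^l}{l!}\int_{[0,s]^l}
\det\{\mathcal{K}_n(x_j,x_k)\}_{j,k=1}^l\,dx_1\dots dx_l.
\end{equation*}
For $s\le s_0$ each term converges uniformly to the corresponding term of the
Fredholm series of $\det(1-S_s)$. Since $|\mathcal{K}_n|\le C$ on $[0,s_0]^2$,
the Hadamard inequality bounds the $l$-th term by $(Cs_0)^ll^{l/2}/l!$, which
is summable. This proves (ii). \qed

\subsection{Auxiliary results}

\textbf{Proof of Lemma \ref{l:cut}.} For $L\ge1$ put
$\widetilde V=\chi V+2(1+\epsilon)(1-\chi)|\lambda|$, where $\chi$ is smooth,
$0\le\chi\le1$, $\chi=1$ on $[-L,L]$ and $\chi=0$ outside $[-L-1,L+1]$. This
potential satisfies (\ref{growth}) and (\ref{Lip}).

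Let $P$ be a real polynomial of degree at most $n$. By Laplace's integral
\cite{Sz}, the Legendre polynomial of degree $k$ is bounded by $|2\lambda|^k$
for $|\lambda|\ge1$. Expanding $P$ in these polynomials and using the Schwarz
inequality with $\sum_{k=0}^n(k+1/2)\le4^n$, we get
\begin{equation*}
P^2(\lambda)\le|4\lambda|^{2n}\int_{-1}^1P^2d\mu,\qquad|\lambda|\ge1.
\end{equation*}
Let $W$ be either $V$ or $\widetilde V$, and put
$\|P\|^2=\int P^2e^{-n\widetilde V}d\mu$ and $B=16\exp\{\max_{[-1,1]}V\}$.
Then (\ref{growth}) gives
\begin{equation*}
P^2(\lambda)e^{-nW(\lambda)}\le B^n(1+|\lambda|)^{-2\epsilon n}\|P\|^2,
\qquad|\lambda|\ge1.
\end{equation*}
If $(1+L)^\epsilon\ge eB$ and $\epsilon n\ge4$, the right side is at most
$e^{-n}(1+|\lambda|)^{-4}\|P\|^2$ for $|\lambda|\ge L$. Hence
\begin{equation}
\int_{|\lambda|>L}P^2e^{-nW}d\lambda\le
\int_{|\lambda|>L}\lambda^2P^2e^{-nW}d\lambda\le e^{-n}\|P\|^2.  \label{tail}
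\end{equation}
Taking $P=\widetilde P_n$ and $W=\widetilde V$, we find
$\widetilde J_n^2\le\int\lambda^2\widetilde\psi_n^2d\lambda\le L^2+1$.

The two potentials agree on $[-L,L]$, so (\ref{tail}) also shows that
$\int P^2e^{-nV}d\lambda$ differs from $\|P\|^2$ by at most $e^{-n}\|P\|^2$. In
other words, the Gram matrix $G$ of $\widetilde P_0,\dots,\widetilde P_{n-1}$
for the weight $e^{-nV}$ satisfies $\|G-1\|\le e^{-n}$, whence
$\|G^{-1}-1\|\le2e^{-n}$. Expressing the projection kernel $K_n$ in this
basis, we have
\begin{equation*}
K_n(\lambda,\mu)=\sum_{j,k=0}^{n-1}(G^{-1})_{jk}\,\widetilde\psi_j(\lambda)
\widetilde\psi_k(\mu),\qquad|\lambda|,|\mu|\le L,
\end{equation*}
and (\ref{cut}) follows. \qed

\medskip

\textbf{Proof of Lemma \ref{l:ode}.} All integrals below converge absolutely,
because $V'$ and $R$ are bounded and the $\psi_k$ decay exponentially. Let
$\mathcal{H}_k$ be the span of $\psi_0,\dots,\psi_{k-1}$, and let
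$\mathcal{D}g=n^{-1}g'+V'g/2$. Then
$\mathcal{D}(Pe^{-nV/2})=n^{-1}P'e^{-nV/2}$, so $\mathcal{D}$ maps
$\mathcal{H}_{k+1}$ into $\mathcal{H}_k$. For $g\in\mathcal{H}_n$, integration
by parts gives
\begin{equation*}
\int V'g\,\Psi\,d\mu=\int(g\,\mathcal{D}\Psi+\Psi\,\mathcal{D}g)\,d\mu
=\int g\,\mathcal{D}\Psi\,d\mu,
\end{equation*}
since both components of $\Psi$ are orthogonal to $\mathcal{H}_{n-1}$. Choose
$g=K_n(\cdot,\nu)$. The kernel $K_n$ reproduces $\mathcal{D}\Psi$ and
$\Psi_2$, and annihilates $\Psi_1$. Therefore, for all $\lambda$ and $\nu$,
\begin{equation}
\int\big(V'(\mu)-V'(\lambda)\big)K_n(\mu,\nu)\Psi(\mu)d\mu
=\frac{\Psi'(\nu)}{n}+\frac{V'(\nu)}{2}\Psi(\nu)
-V'(\lambda)\begin{pmatrix}0\\ \Psi_2(\nu)\end{pmatrix}.  \label{master}
\end{equation}

First set $\nu=\lambda$. By (\ref{CD}) the $j$-th component of the left side
is
\begin{equation*}
\int R(\lambda,\mu)\big(\Psi(\mu)\wedge\Psi(\lambda)\big)\Psi_j(\mu)d\mu
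=r_{j1}(\lambda)\Psi_2(\lambda)-r_{j2}(\lambda)\Psi_1(\lambda),
\end{equation*}
and (\ref{master}) becomes (\ref{ode}).

Next take the $\wedge$-product of (\ref{master}) with $\Psi(\nu)$. Again by
(\ref{CD}),
\begin{equation}
\int\big(V'(\mu)-V'(\lambda)\big)(\mu-\nu)K_n^2(\mu,\nu)d\mu
=\rho_n(\nu)+V'(\lambda)\Psi_1(\nu)\Psi_2(\nu).  \label{wedge}
\end{equation}
On the other hand, expanding
$(\Psi(\mu)\wedge\Psi(\nu))^2=(\mu-\nu)^2K_n^2(\mu,\nu)$ shows that at the
point $\lambda$
\begin{equation*}
r_{11}r_{22}-r_{12}^2=\frac12\int R(\lambda,\mu)R(\lambda,\nu)(\mu-\nu)^2
K_n^2(\mu,\nu)d\mu d\nu.
\end{equation*}
Write $(\mu-\nu)^2=(\mu-\lambda)(\mu-\nu)+(\nu-\lambda)(\nu-\mu)$. The two
terms contribute equally by symmetry, and
$(\mu-\lambda)R(\lambda,\mu)=V'(\mu)-V'(\lambda)$. The integral in $\mu$ is
thus (\ref{wedge}), and we get
\begin{equation*}
r_{11}r_{22}-r_{12}^2=\int R(\lambda,\nu)\rho_n(\nu)d\nu+V'(\lambda)r_{12}.
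\end{equation*}
Since $\det A_n=r_{11}r_{22}-(r_{12}+V'/2)^2$, this is (\ref{detA}). \qed

\end{document}
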